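\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Set}{\operatorname{Set}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\lb}{\texttt{[}}
\newcommand{\rb}{\texttt{]}}
\newcommand{\pf}[1]{\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\bigskip}
\begin{document}
\title{The mixing time of edge exchanges on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Markov chain on labelled planar graphs with $n$ vertices and exactly $m$ edges that deletes a random edge and then inserts a random edge that preserves planarity. We show by double-counting that its mixing time is at most $n^{C}$, for an absolute constant $C$. The bound holds from every starting graph and for every $m$ between $1$ and $3n-6$.
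\end{abstract}

\section{Introduction}

Write $\cP(n,m)$ for the set of simple planar graphs with vertex set $\{1,\ldots,n\}$ and $m$ edges, and $P_{n,m}$ for a uniformly random member of this set. Much is known about how $P_{n,m}$ changes as $m$ grows \cite{gmsw,gn,kl}. In particular, Dowden \cite{dow} determined when it is likely to contain a given component. His main device is to delete a few edges, insert the same number of `addable' edges elsewhere, and bound the number of times that any one graph is built.

The same operation defines a Markov chain on $\cP(n,m)$, which we shall call the \emph{exchange chain}. At each step we delete a uniformly random edge, and then insert a non-edge chosen uniformly from those that keep the graph planar (the deleted edge being one of them). The chain is symmetric, so the law of $P_{n,m}$ is stationary.

The problem of sampling planar graphs by local edge moves goes back to Denise, Vasconcellos and Welsh \cite{dvw}, whose chain lets the number of edges vary. The lack of a bound on the rate of convergence is recorded in \cite{fps,fus}, and the polynomial-time samplers for $P_{n,m}$ in \cite{bgk,fus} use tables of coefficients or generating functions instead. More is known for maps. The relaxation time is $O(n^{11/2})$ for flips on quadrangulations \cite{cs} and for edge rotations on general maps \cite{car}, while flips on triangulations need $\Omega(n^{5/4})$ steps to mix \cite{bud}. These results concern embedded objects with one size parameter, and we have found no bound for the exchange chain in the literature.

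In this paper, we settle the problem for $P_{n,m}$. We shall see (in Theorem~\ref{main}) that there is an absolute constant $C$ such that, \emph{for all $n$ and $m$ and from any starting graph, the exchange chain is within $\epsilon$ of uniform after $n^{C}\ln(1/\epsilon)$ steps}. One bound thus covers the sparse range, both phase transitions of \cite{kl}, and the dense range up to and including triangulations. No asymptotic enumeration is used. Our exponent is large, and we do not try to optimise it.

We shall join two graphs $G$ and $H$ by a long sequence of surgeries of the kind used in \cite{dow}, starting, as there, by freeing a few isolated vertices to work with. We then shrink $G$ while growing $H$ beside it, as Caraceni and Stauffer \cite{cs} do for quadrangulations. The unused parts of $G$ and $H$ form a second planar graph, which controls the double-counting in the manner of Jerrum and Sinclair \cite{js}.

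Fixing $m$ creates two difficulties. First, $G$ may have dense parts and sparse parts, yet it must give up vertices and edges in the correct ratio at all times, with only a bounded error. Secondly, our surgeries lose a few edges temporarily, and when $m$ is close to $3n-6$ there is no spare room in which to keep them.

Section~\ref{prelim} provides a lemma for each of these difficulties. In Section~\ref{general}, we define what it means for a family to be `splittable', and show that the property survives the usual constructions. In Section~\ref{planar}, we apply this to the families listed in Table~\ref{tab}. Finally, in Section~\ref{mix}, we deduce the bound on the mixing time.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Family & Obtained from & Splittable by \\
\hline
binary trees & finitely many small trees & Thm \ref{assem} \\
$3$-connected planar graphs & closures of binary trees & Thm \ref{cores} \\
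networks and blocks & $3$-connected graphs & proof of Thm \ref{conn} \\
connected planar graphs & blocks & Thm \ref{conn} \\
collections of components & connected graphs & Thm \ref{coll} \\
\hline
\end{tabular}
\caption{The families used in the proof.} \label{tab}
\end{table}

Throughout, implied constants may depend on the family under discussion and on constants in the hypotheses, but never on $n$, $m$ or the individual objects.

\section{Addable Edges, Cuts \& Balanced Paths} \label{prelim}

This section contains three tools. We shall show that exchanges can be made without disturbing a prescribed subgraph, define the surgeries that we allow, and find a random way of removing items from a list that keeps several totals in proportion.

\begin{Definition}
A non-edge $e$ of a planar graph $Z$ is \emph{addable} if $Z+e$ is planar. Two addable pairs $e,f$ are \emph{compatible} if $Z+e+f$ is planar, and \emph{linked} if they are the ends of a sequence of addable pairs in which consecutive terms are equal or compatible.
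\end{Definition}

We shall often use the fact that gluing two planar graphs along a vertex or an edge gives a planar graph.

\begin{Lemma} \label{linked}
If $Z$ is a planar graph with $n\geq3$ vertices and at most $3n-8$ edges, then any two addable pairs are linked.
\end{Lemma}
\pf{Proof}
Suppose first that $Z$ is disconnected, and call a pair \emph{crossing} if it meets two components. An addable pair within a component is compatible with all crossing pairs. Crossing pairs $uv$ and $uv'$ are compatible when $vv'$ is an edge, and so are two crossing pairs that do not join the same two components. The result follows in this case.

Next, let $Z$ be connected with a cut-vertex $v$. A \emph{side} is the subgraph induced by $v$ and a component of $Z-v$, and a pair is \emph{short} if it consists of neighbours of $v$ in different sides. Short pairs are addable, and are compatible with every addable pair that lies within a side. Suppose that $pq$ is addable and joins two sides $Z_1,Z_2$, with $p$ not adjacent to $v$. Then $Z_1+pv$ and $Z_2+qv$ are minors of $Z+pq$, and gluing them to the triangle $vpq$ shows that $pq$ is compatible with $pv$.

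We are therefore done unless no side contains an addable pair. In that case, all addable pairs are short and each side is an edge or a triangulation. Short pairs $ab$ and $a'b$ are then compatible when $a,a'$ are consecutive around $v$ in their side. So are two short pairs that do not join the same two sides, and this suffices.

Finally, let $Z$ be $2$-connected, and fix an embedding. The faces are bounded by cycles, and $\sum_f(|f|-3)\geq2$. A \emph{diagonal} is a non-edge with both ends on one face. Two pairs that interlace around a face cannot both be edges, so every non-triangular face has a diagonal.

We claim that all diagonals of this embedding are linked. Diagonals of different faces are equal or compatible, so we may assume that there is only one non-triangular face, which then has length at least five. Its vertices induce an outerplanar graph, so one of them, $p$, meets no chord. The diagonals at $p$ are pairwise compatible. Any other diagonal $ab$ is compatible with $pa$ or $pb$, unless $a,b$ are the two neighbours of $p$ on the face. In that event, inserting $ab$ leaves a face of length at least four, and a diagonal of that face is of the previous type. This proves the claim.

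Every addable pair is a diagonal of some embedding. By Whitney's theorem (see \cite{mt}), any two embeddings are related by a sequence of flips. A flip replaces two faces $P_1\cup Q_1$ and $P_2\cup Q_2$ by $P_1\cup Q_2$ and $P_2\cup Q_1$, where the four paths have the same ends $u,v$, and it preserves the other facial cycles. It remains to consider a flip whose two embeddings have no common diagonal.

In this situation, all other faces are triangles and $uv$ is an edge. Moreover, each of the four paths has length at most two, since a longer path $ua\cdots bv$ would provide a common diagonal $ub$ or $av$. As $\sum_f(|f|-3)\geq2$, all four have length exactly two. Hence $uv$ lies between the same two triangles $uvx$ and $uvy$ in both embeddings. In either embedding, we may redraw $uv$ inside one of the two quadrangles, which shows that $xy$ is equal to or compatible with a diagonal of the other quadrangle. Thus $xy$ is linked to the diagonals of both embeddings.
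\done

A standard induction now gives the form that we need. Taking $Z$ to have no edges, it shows in particular that the exchange chain is irreducible.

\begin{Lemma} \label{link}
If $G,G'\in\cP(n,m)$ both contain a spanning subgraph $Z$, then $G$ can be turned into $G'$ by exchanges, through graphs that all contain $Z$.
\end{Lemma}
\pf{Proof}
We use induction on $m-e(Z)$, the result being clear if this is at most one. Otherwise, Lemma~\ref{linked} gives addable pairs $e_0,\ldots,e_k$ of $Z$, consecutive ones being compatible, with $e_0\in E(G)$ and $e_k\in E(G')$. Every planar graph extends to a triangulation, so we may extend $Z+e_{i-1}+e_i$ to some $G_i\in\cP(n,m)$. Consecutive terms of $G,G_1,\ldots,G_k,G'$ have some $Z+e_i$ in common, and the induction hypothesis applies.
\done

We now turn to our surgeries. They will be applied to parts of graphs, with places reserved for other parts.

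\begin{Definition}
A \emph{piece} is an unlabelled loopless planar multigraph with at most two ordered roots. If there are two roots, it must remain planar when they are joined. Each edge is plain, red or blue, and red and blue edges are directed. The \emph{size vector} $s(X)$ lists the numbers of non-root vertices and of plain, red and blue edges.

A \emph{cut} either deletes an edge, deletes an isolated vertex, or \emph{splits} a vertex into two. In a split, the incident edges are shared out so that the graph would be planar even with the two new vertices joined. Two pieces are \emph{$c$-close} if, ignoring roots, they can be made isomorphic by at most $c$ cuts in each.
\end{Definition}

There are three kinds of \emph{slot} in a piece: red edges, blue edges and non-root vertices. We \emph{fill} an edge slot by replacing it with a two-rooted piece, whose roots are identified with the tail and the head. We fill a vertex slot by identifying it with the root of a one-rooted piece. Filling preserves planarity. If two pieces are $c$-close, the isomorphism \emph{matches} all but $O(c)$ of their slots, where deleted edges and split or deleted vertices count as unmatched.

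Our last tool is a relative of the `balanced almost uniform permutations' of Morris and Sinclair \cite{ms}. We need the balance to be exact, and we obtain this by allowing a bounded number of fractional items and solving a linear programme with random costs.

\begin{Lemma} \label{lp}
Let $s_1,\ldots,s_r$ be real vectors with first coordinate $1$, spanning a space of dimension $d$. Then there is a random continuous path $\theta:[0,1]\to[0,1]^r$ satisfying
\begin{equation} \label{bal}
\sum_i\theta_i(t)s_i=t\sum_i s_i,
\end{equation}
and a division of $[0,1]$ into at most $r^d$ closed intervals, with the following properties.
\begin{itemize}
\item[(a)] On each interval, $\theta$ is affine and has a \emph{type} $(F,U)$. This is a pair of disjoint sets with $|F|=d$, such that $\theta_i=1$ for $i\in U$ and $\theta_i=0$ for $i\notin F\cup U$.
\item[(b)] Any given type occurs with probability at most $2(8r)^d\big/\binom{r-d}{|U|}$.
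\end{itemize}
\end{Lemma}
\pf{Proof}
Let $u_1,\ldots,u_r$ be independent, with $\pr[u_i<a]=e^a/(1+e^a)$. Let $\theta(t)$ minimise $\sum\theta_iu_i$ over the points of $[0,1]^r$ that satisfy (\ref{bal}). One such point is $(t,\ldots,t)$.

For each set $F$ that indexes a basis of the span, let $y_F$ be the linear functional with $y_F(s_i)=u_i$ for $i\in F$, and put $U_F=\{i\notin F:u_i<y_F(s_i)\}$. Almost surely, $u_i\neq y_F(s_i)$ for all $F$ and all $i\notin F$. By linear programming duality, for each $t$ there is an $F$ such that every minimiser equals $1$ on $U_F$ and $0$ outside $F\cup U_F$. The remaining coordinates are then affine functions of $t$, determined by (\ref{bal}), so the minimiser is unique. Conversely, for any $F$, the point given by these rules is optimal whenever it lies in $[0,1]^r$, which happens on a closed interval of values of $t$. These intervals cover $[0,1]$, so $\theta$ is continuous and (a) holds.

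The event $E$ that $|u_i|\leq\ln(4r)$ for all $i$ has probability at least $\frac12$, and we use the path conditioned on $E$. Fix $(F,U)$. We may assume that some $t$ and some $\theta\in[0,1]^r$ of this type satisfy (\ref{bal}), and we fix these too. Now expose only the $u_i$ with $i\in F$, suppose that they are at most $\ln(4r)$ in absolute value, and write $a_i=y_F(s_i)$. By (\ref{bal}), we have $\sum\theta_ia_i=t\sum a_i$. Hence the probability that $U_F=U$ is
\[
\frac{\prod_{i\in U}e^{a_i}}{\prod_{i\notin F}(1+e^{a_i})}
=\exp\Big(\sum_{i\in F}(t-\theta_i)u_i\Big)\prod_{i\notin F}\frac{e^{ta_i}}{1+e^{a_i}}
\leq(4r)^dh^{r-d}\leq(8r)^dh^r,
\]
where $h=\sup_a e^{ta}/(1+e^a)=t^t(1-t)^{1-t}\geq\frac12$. The first coordinate of (\ref{bal}) gives $|U|\leq tr$ and $r-d-|U|\leq(1-t)r$. Therefore,
\[
h^r\leq t^{|U|}(1-t)^{r-d-|U|}\leq\binom{r-d}{|U|}^{-1}.
\]
Conditioning on $E$ costs a further factor of at most two.
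\done

\section{Splittings I: Collections \& Assemblies} \label{general}

We now describe how an object is to be shrunk. At each stage it is replaced by two objects, one that we keep and one that records what has been removed. We shall see that if this can be done for the members of a family, then it can also be done for collections of them (Theorem~\ref{coll}) and for trees of them (Theorem~\ref{assem}).

A \emph{family} is a set of objects $X$, each with a weight $w(X)>0$ and a size vector $s(X)$ consisting of a fixed number of non-negative integers. There are finitely many objects of each size. We write $|X|$ for two plus the sum of the coordinates of $s(X)$. A family also comes with a notion of two objects being $c$-close, which forces their sizes to differ by a bounded amount. By `close' we mean $O(1)$-close.

\begin{Definition}
A family $\cA$ is \emph{splittable} if, for some constant $c$, each $X\in\cA$ has a random \emph{schedule} $(A_i,B_i,t_i)_{0\leq i\leq L}$, with $A_i,B_i\in\cA$, $A_L=X$ and $0=t_0\leq\cdots\leq t_L=1$, such that:
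\begin{itemize}
\item[(S1)] $L\leq|X|^c$, and $A_{i-1}$ is $c$-close to $A_i$ for all $i$;
\item[(S2)] $s(A_i)$ and $s(B_i)$ are within $c$ of $t_is(X)$ and $(1-t_i)s(X)$ in every coordinate;
\item[(S3)] for all $A,B\in\cA$,
\[
\sum_Xw(X)\,\pr[(A,B)\textrm{ occurs in the schedule of }X]\leq(|A|+|B|)^c\,w(A)w(B).
\]
\end{itemize}
\end{Definition}

Condition (S3) is the bound on the double-counting. Note that (S1) and (S2) give $(t_i-t_{i-1})s(X)=O(1)$. A schedule can therefore \emph{follow a clock} $t$ that moves continuously in either direction: we use the last term with $t_i\leq t$, passing through any intervening terms one at a time. The two sizes are then always $ts(X)+O(1)$ and $(1-t)s(X)+O(1)$.

\begin{Lemma} \label{easy}
Finite families are splittable, and the following operations preserve splittability:
\begin{itemize}
\item[(a)] taking the sum of two families of pieces (adding their weights);
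\item[(b)] multiplying each $w(X)$ by a factor between $|X|^{-O(1)}$ and $|X|^{O(1)}$;
\item[(c)] taking the image under a map $f$, each image receiving the total weight of its preimages, provided that $f$ preserves closeness, $|X|=O(|f(X)|)$, and $s(f(X))$ is a fixed linear function of $s(X)$ up to $O(1)$.
\end{itemize}
\end{Lemma}
\pf{Proof}
For a finite family, take $L=1$ and $A_i=B_i=X$. For (a), choose one of the two families with probability proportional to the weight that it gives to $X$. For (b), keep the same schedules, noting that $|X|=O(|A|+|B|)$ in (S3). For (c), choose a preimage with probability proportional to its weight and apply $f$ to its schedule. Then sum (S3) over the preimages of $A$ and $B$.
\done

A \emph{collection} from $\cA$ is a finite multiset $M=\{X_1,\ldots,X_r\}$. Its size vector is $(r,\sum s(X_i))$, and its weight is the sum of $\prod w(X_i)$ over its distinct orderings. Two collections are $c$-close if they agree after we discard at most $c$ members with $|X|\leq c$ from each, and replace at most $c$ other members by $c$-close ones.

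\begin{Theorem} \label{coll}
If $\cA$ is splittable, then so is the family of collections from $\cA$.
\end{Theorem}
\pf{Sketch of Proof}
Lemma~\ref{lp} tells us which members to keep, and the few fractional members follow their own schedules. There are exponentially many ways of interleaving the kept members with the others, but this is cancelled by the binomial coefficient in part (b) of that lemma.

\medskip
\pf{Full Proof}
The empty collection has a constant schedule. Otherwise, list $M$ in a uniformly random order $X_1,\ldots,X_r$. Apply Lemma~\ref{lp} to the vectors $(1,s(X_i))$, so that $d=O(1)$, and independently choose a schedule for each $X_i$.

On an interval of type $(F,U)$, let the schedule of each $X_j$ with $j\in F$ follow the clock $\theta_j(t)$, changing one member at a time. Write $(A^j,B^j)$ for its current pair, and put
\[
A=\{X_i:i\in U\}\cup\{A^j:j\in F\},\qquad
B=\{X_i:i\notin F\cup U\}\cup\{B^j:j\in F\}.
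\]
A member can enter or leave $F$ only when $\theta_j=1$, in which case $A^j=X_j$, or when $\theta_j=0$, in which case $A^j$ has bounded size. Thus consecutive values of $A$ are close. Each clock is monotone on each of the at most $r^d$ intervals, so (S1) holds. Equation (\ref{bal}) gives (S2).

For (S3), fix $A$ and $B$, and let $N=|A|+|B|$. We sum over ordered lists, each with weight $\prod w(X_i)$. There are $N^{O(1)}$ choices for $r$, $d$, $F$ and the members $A^j,B^j$ of $A,B$. Let $A^-$ and $B^-$ consist of the remaining members. There are then $\binom{r-d}{|U|}$ choices for $U$, and the ways of placing $A^-$ in $U$ and $B^-$ outside $F\cup U$ have total weight $w(A^-)w(B^-)$.

Whatever the list, the type $(F,U)$ occurs with probability at most $N^{O(1)}/\binom{r-d}{|U|}$. Summing over each $X_j$ with $j\in F$, by (S3) for $\cA$, we obtain a total of at most
\[
N^{O(1)}w(A^-)w(B^-)\prod_{j\in F}w(A^j)w(B^j)\leq N^{O(1)}w(A)w(B),
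\]
as required.
\done

Now suppose that each object of $\cA$ has a numbered set of slots, that the number of slots is a coordinate of its size, and that close objects come with a matching of all but $O(1)$ of their slots. An \emph{assembly} is a finite rooted tree of objects in which each slot holds exactly one child. A slot together with its child is a \emph{joint}. The weight of an assembly is the product of the weights of its members, and its size is that of its collection of members. Two assemblies are $c$-close if their collections are $c$-close and, under the resulting correspondence of members and slots, all but $c$ of the joints of each are joints of the other.

Call a collection \emph{balanced} if it has $r$ members and $r-1$ slots for some $r$. The count in the next lemma is the coalescence argument of Pitman \cite{pit}.

\begin{Lemma} \label{shuffle}
A balanced collection of $r$ distinguishable members has $(r-1)!$ assemblies, and any forest of joints extends to one of them. Moreover, there is a sequence of $r-1$ random steps that turns any assembly into a uniformly random one. Each step preserves the uniform distribution and changes at most three joints.
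\end{Lemma}
\pf{Proof}
A forest with $k$ trees has $k-1$ vacant slots, and any given vacant slot may receive the root of any of the $k-1$ trees that do not contain it. This gives the first two statements.

Order the slots as $e_1,\ldots,e_{r-1}$. At step $i$, regard each tree formed by the joints at $e_1,\ldots,e_{i-1}$ as a single node. Let $x$ be the node containing $e_i$, let $a$ be the child in $e_i$, and choose a node $b\neq x$ uniformly. If $b\neq a$, we move $b$ into $e_i$ as follows.
\begin{itemize}
\item If $b$ is a descendant of $a$, cut out the path from $a$ to the parent of $b$, with its side branches, and reinsert it directly above $x$.
\item If $b$ is an ancestor of $x$, cut out the path from $b$ to the parent of $x$, with its side branches, and reinsert it between $x$ and $a$.
\item Otherwise, swap the subtrees at $a$ and $b$.
\end{itemize}
In each case, choosing $a$ would undo the move. The step is therefore symmetric, and so preserves the uniform distribution. It makes the child in $e_i$ uniform among the $r-i$ possibilities without altering earlier joints, so the final assembly is uniform.
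\done

\begin{Theorem} \label{assem}
If $\cA$ is splittable and contains an object with no slots and an object with two slots, then the family of assemblies from $\cA$ is splittable.
\end{Theorem}
\pf{Proof}
Given an assembly $T$, take a schedule $(A_i,B_i,t_i)$ for its collection $M$ from Theorem~\ref{coll}. By (S2), the numbers of slots and members in $A_i$ differ by $O(1)$, and the same is true of $B_i$. We may thus balance them by adding $O(1)$ copies of our two special objects, leaving $A_L=M$ unchanged. This only affects the constants in (S1)--(S3).

Starting from $T$, we work down from $i=L$. Given an assembly of $A_i$, we retain those joints whose slot and child have counterparts in $A_{i-1}$, and extend this forest to an assembly of $A_{i-1}$ by a fixed rule. We then shuffle it, using Lemma~\ref{shuffle}. Every assembly of $A_i$ that we meet is given the time $t_i$ and is paired with an independent uniform assembly of $B_i$. Conditions (S1) and (S2) are clear.

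For (S3), note that the assemblies of a balanced collection $M$ with $r$ members have equal weights, with total $w(M)/r$. We may therefore take $T$ to be uniform, given $M$ and its schedule. Our fixed rule changes $O(1)$ joints, so it is at most $|M|^{O(1)}$-to-one, and the numbers of assemblies of $A_i$ and $A_{i-1}$ (with distinguishable members) differ by a factor $|M|^{O(1)}$. The rule thus turns a uniform assembly into one whose law is at most $|M|^{O(1)}$ times the uniform law. This bound persists during the shuffle, which then restores exact uniformity. In particular, the losses do not accumulate.

Hence, if $S,S'$ are assemblies of collections $A,B$ and $N=|A|+|B|$, the left side of (S3) for $(S,S')$ is at most
\[
N^{O(1)}\,\frac{w(S)}{w(A)}\,\frac{w(S')}{w(B)}\sum_Mw(M)\,\pr[(A,B)\textrm{ occurs}]\leq N^{O(1)}w(S)w(S').
\]
\done

It remains to turn collections and assemblies of pieces back into pieces. Suppose that the pieces in $\cA$ all have one root, or all have two. We define $\Set_{\geq j}(\cA)$ by taking each collection $M$ with $r\geq j$ members, giving it weight $w(M)/r!$, and identifying corresponding roots. The empty collection gives just the roots. For a chosen kind of slot, we define $\Fill(\cA)$ by taking each assembly and filling every slot with its child. Here the pieces must have one root for vertex slots and two roots for edge slots. In both constructions, the weights of isomorphic results are added.

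\begin{Lemma} \label{glue}
Let $\cA$ be a splittable family of pieces, as above.
\begin{itemize}
\item[(a)] If no member has size vector zero, then $\Set_{\geq j}(\cA)$ is splittable for each fixed $j$.
\item[(b)] Suppose that $\cA$ has members with no slots and with two slots of the chosen kind. For edge slots, suppose also that every member has a non-root vertex or a plain edge. Then $\Fill(\cA)$ is splittable.
\end{itemize}
\end{Lemma}
\pf{Proof}
If $M,A,B$ have $r,a,b$ members in Theorem~\ref{coll}, then $r=a+b+O(1)$, so $1/r!\leq|M|^{O(1)}/(a!\,b!)$. Hence (S3) survives the change of weights in (a). If some $A_i$ or $B_i$ has fewer than $j$ members, we add $j$ copies of a fixed piece.

We now apply Lemma~\ref{easy}(c) to these collections, or to the assemblies of Theorem~\ref{assem}. The size vectors of the members simply add, except that filled edges disappear. Our hypotheses ensure that the number of members is at most linear in the size of the resulting piece. It only remains to check that closeness is preserved.

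A joint can be broken by one split at each root of the child. These splits are legitimate, since the graph with the two halves of each split vertex joined is obtained by filling the end of a new pendant edge, or the middle of a twice-subdivided edge. A member of a collection can be detached in the same way.

Given two close assemblies, we break the joints that they do not share, and also the joint above each member that is to be replaced. We destroy each discarded member with $O(1)$ cuts. On each replaced member, we then perform the cuts that witness its closeness to its replacement. Only its matched slots are still filled, and filling preserves planarity, so these are still cuts (a piece in an edge slot goes wherever that edge would go). We reach the same graph from both assemblies. The argument for collections is the same.
\done

\section{Splittings II: Planar Graphs} \label{planar}

In this section, we shall prove that $3$-connected planar graphs are splittable (Theorem~\ref{cores}), and deduce the same for connected planar graphs (Theorem~\ref{conn}). We use the bijection of Fusy, Poulalhon and Schaeffer \cite{fps} with binary trees. Moving a branch of a tree can alter the corresponding graph along a long path, so we shall break such a move into small steps, with the help of trees that are not quite binary.

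By a \emph{tree} we shall now mean a plane tree whose nodes are properly coloured black and white, with half-edges called \emph{stems} attached so that every node has degree at least three. Its \emph{excess} is $\eta=\sum_v(\deg v-3)$, and it is \emph{binary} if $\eta=0$. All of our trees will have excess $O(1)$.

The \emph{closure} of a tree is formed as follows. Walk anticlockwise around the outer face. Whenever a stem is immediately followed by three sides of edges, complete the stem into an edge that encloses them in a quadrangle. Twice the number of stems, minus the number of sides on the outer face, remains equal to $6+2\eta$ throughout. When the process stops, each remaining stem is followed by $j\leq2$ sides. Draw a polygon of length $6+2\eta$ around the picture, and attach these stems to it so that each such stem is $2-j$ steps from the next. All inner faces are then quadrangles.

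Call a simple quadrangulation of the sphere \emph{irreducible} if it has at least six faces and every $4$-cycle bounds a face. The first part of the following result is classical.

\begin{Proposition}[\cite{fps}, Theorems 3.1 and 1.1] \label{fps}
(a) Joining the two black corners of each face gives a bijection between properly $2$-coloured irreducible quadrangulations and embedded $3$-connected simple planar graphs.

(b) Closure is a bijection from uncoloured binary trees to the dissections of a hexagon into quadrangles that have an inner vertex and in which every $4$-cycle bounds a face.
\end{Proposition}

We turn the closure of a tree $T$ into a coloured quadrangulation $Q(T)$ by adding a \emph{cap}. This consists of a second polygon of the same length, matched to the first so as to form a ring of quadrangles, and one more vertex joined to alternate vertices of the second polygon.

A \emph{core} is obtained from a $3$-connected simple planar graph by deleting an edge and making its ends into roots. By Whitney's theorem, the original graph has only one embedding up to reflection. In particular, a core has at most two automorphisms fixing its roots.

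The next proof adapts the orientation arguments of \cite{fps} and \cite{fel} to positive excess.

\begin{Lemma} \label{kappa}
The quadrangulation $Q(T)$ is irreducible, and so gives a core $\kappa(T)$ when we delete the black diagonal of a face in the cap. A core with $N$ edges arises from only $N^{O(1)}$ trees of bounded excess.
\end{Lemma}
\pf{Proof}
Given a node $v$, orient the tree edges away from $v$ and each stem away from its node, and call the resulting orientation of the inner edges of the closure $O_v$. The outdegree of $v$ is its degree in $T$, that of any other node is one less than its degree in $T$, and that of a polygon vertex is zero.

By Euler's formula, a cycle of length $2\ell$ in the closure that encloses $k$ vertices encloses $2k+\ell-2$ edges. If $k\geq1$, taking $v$ inside the cycle shows that it encloses at least $2k+1$ edges, so $\ell\geq3$. Hence the closure is simple and its $4$-cycles bound faces. A $4$-cycle of $Q(T)$ cannot contain both a node and a new vertex, since no new vertex has two neighbours on the first polygon. That polygon has no chords, so the other $4$-cycles lie in the cap, and by inspection they bound faces.

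Next, $O_v$ has no clockwise directed cycle. Indeed, the last stem of such a cycle to be completed would have had the outer face on its right at that moment. If two orientations have the same outdegrees, the edges on which they differ contain a directed cycle, which is clockwise in one of them. Thus each $O_v$ is determined by the closure and the degrees in $T$. These orientations determine $T$, since the tree edges are exactly those whose direction depends on $v$.

Finally, $\kappa(T)$ determines $Q(T)$ up to reflection. There are $N^{O(1)}$ choices for the cap and for the degrees, as only $O(1)$ nodes have degree more than three.
\done

Note that if $T$ has $a$ black nodes and $b$ white nodes, then $\kappa(T)$ has $a+O(1)$ vertices and $a+b+O(1)$ edges.

We may view a coloured quadrangulation as a set of quadrangles with coloured corners, whose sides are glued in pairs. Call two irreducible quadrangulations \emph{alike} if they have all but $O(1)$ of their quadrangles and gluings in common. Cores obtained from them are then close. To see this, count the quadrangles of the two deleted edges as not common, and split the black vertices at every gluing that is not common. Then delete the diagonals of the quadrangles that are not common, and any isolated vertices. In both cases, we are left with the common diagonals, their ends being identified according to the common gluings.

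An \emph{edit} is one of the following operations on a tree, where all degrees must stay at least three:
\begin{itemize}
\item[(E1)] add or delete a stem;
\item[(E2)] replace a stem by an edge leading to a new node with two stems, or the reverse;
\item[(E3)] detach a branch, with its edge, from a node, and reattach it in any corner of a remaining node of the same colour.
\end{itemize}
Edits are reversible, and a tree with $N$ nodes and bounded excess admits $O(N^2)$ of them.

\begin{Lemma} \label{edit}
If $T'$ is obtained from $T$ by an edit, then there is a sequence of trees from $T$ to $T'$, each within $O(1)$ edits of $T$, in which consecutive trees have alike quadrangulations.
\end{Lemma}
\pf{Proof}
Record the walk around a tree as a cyclic word, writing \rb\ for each side of an edge and $\sigma=\rb\lb\lb\lb$ for each stem. Each stem is one side of the quadrangle that follows it. Its three opening brackets stand for the other sides of that quadrangle, and its closing bracket stands for the back of the stem. In the closure, the quadrangle lying along any \rb\ is found by the usual matching of brackets, and the $6+2\eta$ unmatched opening brackets lie along the polygon. Hence, if only $O(1)$ letters and matched pairs change, the quadrangulations are alike.

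The \emph{balance} of a word is its number of opening brackets minus its number of closing brackets. Inserting \lb\rb\ affects no other matched pair, and inserting \rb\lb\ affects at most one. It follows that replacing a bounded subword by a bounded word of the same balance changes $O(1)$ pairs. This deals with (E2) in a single step, since it replaces $\sigma$ by $\rb\sigma\sigma\rb$.

For (E1), take a stem with an unmatched opening bracket. Inserting two more opening brackets just after that one changes no pair, so replacing this $\sigma$ by $\sigma\sigma$ changes $O(1)$ pairs. We may then carry the new stem around the tree, past one side at a time, until it reaches the desired corner. Deleting a stem is the reverse process.

For (E3), let $W$ be the word of the branch, and add a spare stem at the node that it is leaving. We carry the branch around the rest of the tree, stopping only at nodes of the correct colour. Each move replaces $Wu$ by $uW$, where $u$ is either $\sigma$ or $\rb\sigma^k\rb$ with $k=O(1)$. The balance of $u$ is $2j-2$ for some $j\geq0$. Using (E1), we add $j+1$ spare stems, make the replacement
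\[
\sigma^{j}\;W\;\sigma u\quad\longrightarrow\quad u\sigma\;W\;\sigma^{j},
\]
and delete the spare stems again. The subwords on either side of $W$ all have balance $2j$, so the replacement changes $O(1)$ pairs. At every moment, the tree differs from $T$ only in the position of one branch and in $O(1)$ stems.
\done

Let $\mathcal{K}$ be the family of cores with all edges blue. A core $K$ has weight $1/\aut(K)$, and this is shared equally among the ways of directing its edges. Here and below, automorphisms are required to fix the roots.

\begin{Theorem} \label{cores}
The family $\mathcal{K}$ is splittable.
\end{Theorem}
\pf{Proof}
Call a binary tree \emph{planted} if a stem at a black node is distinguished as its top. Planted trees are exactly the assemblies from a finite family. An object of this family is a black node with two positions below it, each holding a stem or a white node, where each white node has two positions holding a stem or a slot. We give these objects weight $1$, and let their sizes count black nodes, white nodes and slots. By Theorem~\ref{assem}, planted trees are splittable.

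Two such assemblies that are close are within $O(1)$ edits of each other. Indeed, breaking $O(1)$ joints leaves the same parts in both, apart from $O(1)$ parts of bounded size. In each tree, we grow a new white node from the top stem, and move all the parts to this node by (E3), adding spare stems to keep the degrees at least three. We then remove the bounded parts by (E1) and (E2), and we can arrange to reach the same tree in both cases.

Given a core $K$, restore its deleted edge, form the quadrangulation, and remove one edge of this. By Proposition~\ref{fps}, the result is the closure of a binary tree. After one use of (E2), if necessary, this tree has a stem at a black node, and we plant it there to obtain $\tau(K)$. Then $K$ is close to $\kappa(\tau(K))$. Also, $\tau(K)$ determines $K$ up to $|K|^{O(1)}$ possibilities.

Now take a schedule for $\tau(K)$. Between $A_{i-1}$ and $A_i$, insert the trees provided by Lemma~\ref{edit}, without repetitions, and pair them with $B_i$ and $t_i$. They are all within $O(1)$ edits of $A_i$, so there are only polynomially many. Apply $\kappa$ to every tree, and finish with $(K,\kappa(B_L),1)$. This gives (S1) and (S2) for undirected cores.

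If a pair of cores $(A,B)$ occurs, then by Lemma~\ref{kappa} there are $(|A|+|B|)^{O(1)}$ possibilities for the corresponding pair of planted trees. Condition (S3) therefore follows from (S3) for planted trees, since $\tau$ has polynomially many preimages and undirected cores have weight $\frac12$ or $1$.

Finally, we pass the directions of the edges back from $K$ along matched edges. Unmatched edges, and all edges of each $B_i$, are directed independently at random. When the directions in $K$ are uniform, so are those in every pair, and hence (S3) is preserved.
\done

A \emph{network} is a simple graph with two ordered roots and at least one edge, which becomes $2$-connected and planar (or a single edge) when the roots are made adjacent. We use Trakhtenbrot's decomposition.

\begin{Proposition}[see \cite{wal,fus}] \label{trak}
Each network is of exactly one of the following types, in a unique way:
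\begin{itemize}
\item[(i)] a single edge;
\item[(ii)] a core in which every edge has been replaced by a network;
\item[(iii)] a network of type (i), (ii) or (iv), followed in series by an arbitrary network;
\item[(iv)] a set of at least two networks of types (i)--(iii) in parallel, at most one being of type (i).
\end{itemize}
Conversely, all these constructions give networks.
\end{Proposition}

\begin{Theorem} \label{conn}
The family of unrooted connected simple planar graphs $G$, with weights $1/\aut(G)$, is splittable.
\end{Theorem}
\pf{Proof}
A weight of $1/\aut$ amounts to a weight of $1/k!$ for each distinct labelled copy with $k$ non-root vertices. Thus $\Set$ and $\Fill$ give the correct weights for sets and substitutions of labelled structures (see \cite[Section 3]{fus}).

Let $S$ be the path between two roots that consists of a red edge followed by a blue edge, with weight $1$. We think of a blue edge as awaiting an arbitrary network, and of a red edge as awaiting one that is not of type (iii). Define
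\begin{align*}
\mathcal{M}&=\mathcal{K}+\{S\},\\
\mathcal{N}&=\Fill_{\rm red}\big(\mathcal{K}+\Set_{\geq2}(\mathcal{M})+f(\Set_{\geq0}(\mathcal{M}))\big),\\
\mathcal{D}&=\Fill_{\rm blue}\big(\mathcal{N}+g(\mathcal{N})\big),
\end{align*}
where $f$ adds a plain edge between the roots, and $g$ appends a blue edge in series. By Proposition~\ref{trak}, $\mathcal{D}$ is the family of networks with weights $1/\aut$. The directions of the edges in a core do not matter here, since networks are closed under swapping the roots.

All these families are splittable, by Theorem~\ref{cores} and Lemmas~\ref{easy} and~\ref{glue}. Indeed, $f$ and $g$ can be undone by at most two cuts, so they preserve closeness. In both uses of $\Fill$, every member has a non-root vertex or a plain edge. The single plain edge has no slots, and two copies of $S$ in parallel have two (in the second use, their red edges have been filled with plain ones).

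Given a network, make its roots adjacent and then treat the second root as an ordinary vertex. We obtain each rooted block, that is, each rooted edge or $2$-connected planar graph, with weight $1/\aut$ multiplied by a factor between $1$ and twice the degree of the root. By Lemma~\ref{easy}, the family $\mathcal{B}$ of rooted blocks with weights $1/\aut$ is splittable.

By the block decomposition, $\Fill_{\rm vertex}(\Set_{\geq0}(\mathcal{B}))$ is the family of rooted connected planar graphs. This is splittable by Lemma~\ref{glue}, since a bare root has no slots and a root with two pendant edges has two. Forgetting the root multiplies the weight $1/\aut(G)$ by the number of vertices, so Lemma~\ref{easy} completes the proof.
\done

\section{Mixing} \label{mix}

We can now return to $\cP(n,m)$. We shall first join two random graphs by a walk that is allowed to fall a bounded number of edges short of $m$ (Lemma~\ref{walk}). We then remove this allowance and obtain our main result (Theorem~\ref{main}).

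\begin{Lemma} \label{walk}
There is a constant $K$ such that, for all $n\geq3$ and $m\leq3n-6$, there is a random sequence of at most $n^K$ planar graphs on $\{1,\ldots,n\}$ with the following properties:
\begin{itemize}
\item[(a)] the first and last terms are independent and uniform in $\cP(n,m)$;
\item[(b)] consecutive terms differ by the insertion or deletion of one edge, and all terms have between $m-K$ and $m$ edges;
\item[(c)] any given graph is visited with probability at most $n^K/|\cP(n,m)|$.
\end{itemize}
\end{Lemma}
\pf{Sketch of Proof}
We free a few vertices and edges from each of two random graphs, and run their schedules in opposite directions. The two kept parts together have almost the correct numbers of vertices and edges. So do the two other parts, and hence there are only about $|\cP(n,m)|$ possibilities for these. Each cut is carried out one edge at a time, using an isolated vertex.

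\medskip
\pf{Full Proof}
We regard an unlabelled planar graph as the collection of its components, so a graph $X$ with $r$ components has $w(X)=r!/\aut(X)$. This family is splittable, by Theorems~\ref{coll} and~\ref{conn}.

Suppose that $X$ and $X'$ both have $n'$ vertices and $m'$ edges. As $t$ decreases from $1$ to $0$, let independent schedules for $X$ and $X'$ follow the clocks $t$ and $1-t$. Write $(A,B)$ and $(A',B')$ for their current pairs, and form the disjoint unions
\[
Z=A\cup A',\qquad Z^*=B\cup B'.
\]
There is an absolute constant $c\geq1$ such that $Z$ and $Z^*$ always have within $c$ of $n'$ vertices and $m'$ edges, and such that consecutive terms of the sequence formed by $X$, the values of $Z$, and $X'$ are $c$-close as pieces. Take $c$ to be an integer, and let $k=2c+1$.

Let $G$ and $H$ be independent and uniform in $\cP(n,m)$. If $m\leq5k$, then $|\cP(n,m)|\leq n^{10k}$ and we may simply pass through the empty graph. Otherwise, remove $k$ vertices from $G$ in turn, each of degree at most five, and delete further edges until exactly $5k$ have gone. Call the resulting unlabelled graph $X$, and obtain $X'$ from $H$ in the same way. We use the sequence above, with $n'=n-k$ and $m'=m-5k$.

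We first estimate the probability that a given $Z$ occurs. Let $p=|\cP(n,m)|/n!$. The deleted edges can be restored in $n^{O(1)}$ ways, so any given value of $X$ has probability at most $n^{O(1)}/(p\aut(X))$, and similarly for $X'$. Fix the numbers $r,r',a,b,a',b'$ of components of $X,X',A,B,A',B'$, for which there are $n^{O(1)}$ choices. By (S2),
\[
a+a'=tr+(1-t)r'+O(1)\quad\textrm{and}\quad b+b'=(1-t)r+tr'+O(1).
\]
Since the Gamma function is log-convex, we need only consider choices for which
\begin{equation} \label{fact}
(a+a')!\,(b+b')!\leq n^{O(1)}\,r!\,r'!.
\end{equation}
By (S3) and independence, a given $(A,B,A',B')$ occurs with probability at most
\[
n^{O(1)}\,\frac{w(A)w(B)w(A')w(B')}{p^2\,r!\,r'!}.
\]
By concatenating orderings, we see that the sum of $w(A)w(A')$ over all ways of writing $Z=A\cup A'$, with $a$ fixed, is $w(Z)=(a+a')!/\aut(Z)$. The same applies to $Z^*$. By (\ref{fact}), the pair $(Z,Z^*)$ therefore occurs with probability at most $n^{O(1)}/(p^2\aut(Z)\aut(Z^*))$.

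Any labelled copy of $Z^*$ can be extended to a member of $\cP(n,m)$ by adding $O(1)$ vertices and edges, and each member is built $n^{O(1)}$ times in this way. Hence $\sum_{Z^*}1/\aut(Z^*)\leq n^{O(1)}p$, and so
\begin{equation} \label{visit}
\pr[Z\textrm{ occurs}]\leq\frac{n^{O(1)}}{|\cP(n,m)|}\cdot\frac{n!}{\aut(Z)}.
\end{equation}
We have already seen this bound for $X$ and $X'$. Now pad every term to $n$ vertices by adding between $c+1$ and $3c+1$ isolated vertices, and call the results the \emph{main terms}. Padding multiplies $\aut(Z)$ by $n^{O(1)}$, so (\ref{visit}) still holds.

Next, we pass from each main term to a copy of the following one, by performing at most $c$ cuts and then undoing at most $c$ cuts. Deleting an isolated vertex requires no action. For a split at $v$, the definition provides an embedding in which the edges to be moved are consecutive around $v$. We take a spare isolated vertex $v'$ and insert $vv'$. For each edge $vu$ to be moved, in order around $v$, we delete $vu$ and insert $v'u$. Lastly, we delete $vv'$.

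All the intermediate graphs are simple and planar, and have between $m-O(1)$ and $m$ edges. From any of them, a main term can be recovered by $O(1)$ edge changes and mergers of two vertices. By also including the removal of the $5k$ edges at either end, we obtain a walk from $G$ to a copy of $H$ that satisfies (b).

We apply one uniformly random permutation of the labels to the whole walk. Each main term is then a uniformly random one of its $n!/\aut(Z)$ labelled copies, so (\ref{visit}) gives (c) for the main terms. Any other term determines a labelled main term up to $n^{O(1)}$ possibilities, so (c) holds in general.

It remains to make the labels at the two ends independent. On reaching the last main term, we swap the label $i$ with a uniformly random label $j\geq i$, for $i=1,\ldots,n-1$ in turn, and we relabel the rest of the walk accordingly. Each swap is achieved by three splits, each of which moves all the edges at one vertex to an isolated vertex. The graph after each swap is still uniformly labelled, so the argument for (c) applies as before. The product of the swaps is an independent uniform permutation, which gives (a).
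\done

The last step is the multicommodity flow argument of Sinclair \cite{sin}.

\begin{Theorem} \label{main}
There is an absolute constant $C$ such that the following holds for all $n\geq3$ and $1\leq m\leq3n-6$. The exchange chain on $\cP(n,m)$ has spectral gap at least $n^{-C}$. For any starting graph and any $\epsilon\in(0,\frac12]$, its law is within $\epsilon$ of uniform in total variation after $n^{C}\ln(1/\epsilon)$ steps.
\end{Theorem}
\pf{Proof}
We may assume that $|\cP(n,m)|\geq2$. Let $Z_0,Z_1,\ldots$ be the sequence from Lemma~\ref{walk}, and extend each $Z_i$ to some $G_i\in\cP(n,m)$. Both $G_{i-1}$ and $G_i$ contain the smaller of $Z_{i-1}$ and $Z_i$, so by Lemma~\ref{link} they can be joined by exchanges through graphs that contain it. At most $n^{2K}$ members of $\cP(n,m)$ contain it, so at most this many exchanges are needed.

After erasing loops, we have a random path $\Gamma$ of $n^{O(1)}$ exchanges between independent uniform graphs $G$ and $H$. A graph $Y$ can lie on $\Gamma$ only if some $Z_i$ is one of its $n^{O(1)}$ spanning subgraphs with at least $m-K$ edges. Hence
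\[
\pr[Y\in\Gamma]\leq n^{O(1)}/|\cP(n,m)|.
\]

Write $Y\sim Y'$ if two graphs differ by an exchange. For any real function $\phi$ on $\cP(n,m)$, the Cauchy--Schwarz inequality along $\Gamma$ gives
\[
\operatorname{Var}(\phi)=\tfrac12\mathbf{E}\big[(\phi(G)-\phi(H))^2\big]
\leq\frac{n^{O(1)}}{|\cP(n,m)|}\sum_{Y\sim Y'}(\phi(Y)-\phi(Y'))^2.
\]
Each exchange has transition probability at least $1/\big(m\binom n2\big)\geq n^{-4}$. The right side is therefore at most $n^{O(1)}$ times the Dirichlet form of $\phi$, and so the spectral gap $\gamma$ is at least $n^{-O(1)}$.

The transition matrix is a sum, over $Z\in\cP(n,m-1)$, of positive multiples of the all-ones matrix on the graphs containing $Z$. Its eigenvalues are thus non-negative, and the distance from uniform after $j$ steps is at most $|\cP(n,m)|e^{-\gamma j}$ (see \cite[Chapter 12]{lp}). Since $|\cP(n,m)|\leq2^{n^2}$, the result follows.
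\done

\end{document}
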